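# Radial solutions of quasilinear scalar field equations by a one-dimensional minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Azzollini's existence theorem for $-\nabla\cdot[\phi'(|\nabla U|^2)\nabla U]=g(U)$ in $\mathbb R^N$ under Berestycki–Lions conditions. With the mechanical energy of the radial equation as independent variable, the mountain pass problem is replaced by the minimization of a nonnegative integral over monotone functions on bounded intervals. The proof uses only real analysis in one variable. It gives a $C^1$ solution and removes the restrictions on the exponents $\alpha$ and $q$.

## 1. Introduction

Let $N\ge2$, $1<p<N$ and $p^*=Np/(N-p)$. A prime on an exponent denotes its conjugate. Let $g$ be continuous and $G(s)=\int_0^sg$. Consider

$$-\nabla\cdot\big[\phi'(|\nabla U|^2)\nabla U\big]=g(U)\ \text{ in }\mathbb R^N,\qquad U(x)\to0\ \text{ as }|x|\to\infty, \tag{1}$$

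under the following assumptions, where $q>p$, $\alpha>1$, and $c,C$ denote positive constants.

* **(Φ)** $\phi$ is $C^1$ on $(0,\infty)$, $\phi(0)=0$, the map $v\mapsto\phi(v^2)$ is strictly convex, and $c\min(v^p,v^q)\le\phi(v^2)\le C\min(v^p,v^q)$ for $v\ge0$.
* **(g1)** $\limsup_{s\to\infty}g(s)/s^{p^*-1}\le0$.
* **(g2)** $-\infty<\liminf_{s\to0^+}g(s)/s^{\alpha-1}\le\limsup_{s\to0^+}g(s)/s^{\alpha-1}<0$.
* **(BL)** $G(\zeta)>0$ for some $\zeta>0$.

**Theorem A** (Azzollini [2]). *Assume (Φ), (g1), (g2), (BL) and*

$$q<\min\{N,p^*\},\qquad p^*N'/p'\le\alpha\le p^*q'/p'. \tag{2}$$

*Then (1) has a nontrivial, nonnegative, radially symmetric solution.*

In [2] this is a weak solution in $\mathcal W_r$. Here $\mathcal W$ is the completion of $C_c^\infty(\mathbb R^N)$ in the norm $\|U\|_{L^\alpha}+\|\nabla U\|_{L^p+L^q}$, and $\mathcal W_r$ is the closure of the radial test functions.

### Previous work

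For the Laplacian, Berestycki and Lions [4] minimize under a constraint and remove the Lagrange multiplier by a dilation. This fails when $\phi$ is not homogeneous. Azzollini, d'Avenia and Pomponio [3] treated (1) under the Ambrosetti–Rabinowitz condition.

The proof of Theorem A in [2] uses the embedding and compactness theory of $\mathcal W_r$ from [3], mountain pass geometry, Ekeland's principle for the augmented functional of Hirata, Ikoma and Tanaka [10], and a weakened Palais–Smale condition. I know of no simpler proof in this generality.

Later work on nonhomogeneous operators uses the monotonicity trick [5, 12], or minimization on a Pohozaev set combined with a deformation lemma [1]. The latter requires the gradient term to be a finite sum of terms homogeneous under dilation. Results by ODE methods, under other hypotheses, are in [9, 11]. Various subcriticality conditions for the $p$-Laplacian are studied in [8].

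### The result

**Theorem 1.** *Let $a$ be an increasing homeomorphism of $[0,\infty)$, and let $g\in C([0,\infty))$ with $g(0)=0$. Assume:*

* **(H1)** *there are $0<\delta<\zeta$ such that $G<0$ on $(0,\delta]$ and $G(\zeta)>0$;*
* **(H2)** *$cv^{p-1}\le a(v)\le Cv^{p-1}$ for $v\ge1$, and $\liminf_{s\to\infty}G(s)/s^{p^*}\le0$.*

*Then there is a radial, radially nonincreasing $U\in C^1(\mathbb R^N)$ such that $U(0)>0$, both $U$ and $\nabla U$ vanish at infinity, the field $F=a(|\nabla U|)\nabla U/|\nabla U|$ (zero where $\nabla U=0$) is $C^1$, and*

$$-\nabla\cdot F=g(U)\ \text{ in }\mathbb R^N,\qquad \int_{\mathbb R^N}a(|\nabla U|)|\nabla U|\,dx<\infty .$$

**Corollary 2.** *Theorem A holds, with a solution in $\mathcal W_r\cap C^1(\mathbb R^N)$, for all $q>p$ and $\alpha>1$. Condition (2) is not needed.*

The main contribution is the proof. It uses no minimax principle, Palais–Smale sequence, Sobolev or Orlicz embedding, Pohozaev identity, or shooting argument. Its compactness tools are the Arzelà–Ascoli theorem, Helly's selection theorem for monotone functions, and weak compactness in $L^N$ of an interval.

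### The idea and its source

Put

$$b=a^{-1},\qquad B(w)=\int_0^wb,\qquad P=B^{-1},\qquad \Psi(h)=\int_0^hP .$$

These are increasing homeomorphisms of $[0,\infty)$. The function $P$ is $C^1$ on $(0,\infty)$, with $P'(h)=1/b(P(h))$.

For motivation only, suppose that $U(r)$ is a decreasing radial solution, and let $w=a(|U'|)$. Its mechanical energy $t=B(w)+G(U)$ satisfies $dt/dr=-(N-1)w|U'|/r$. Writing $U=u(t)$, we get

$$r=(N-1)\,P\big(t-G(u)\big)\,\dot u .$$

So the radius can be recovered from $u$. We take this formula as the definition of the radius and minimize $\int r^N dt$.

For the Laplacian this integral is, after exchanging the dependent and independent variables, a multiple of Espinosa's *tunneling potential action* [6] from the physics of vacuum decay. Espinosa starts from a solution and shows by a field of extremals that it minimizes this action. The profiles with a flat core met in Lemma 5 correspond to the "pseudo-bounces" of [7]. What is new here is the extension of the functional to a general $a$, and its use to prove existence by the direct method for a merely continuous $g$.

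## 2. Proof of Theorem 1

Fix $M\ge\zeta$; it will be chosen in Step 4. A *path* is an absolutely continuous nondecreasing function $u:[0,T]\to[0,M]$, with $T>0$ free and $u(0)=0$, whose *gap*

$$h(t)=t-G(u(t))$$

is positive on $(0,T)$ and vanishes at $T$. Its *radius* and *action* are

$$\rho=(N-1)P(h)\dot u,\qquad S(u)=\int_0^T\rho^N\,dt .$$

### Step 1. The minimum is attained

By (H1), the line $u(t)=\zeta t/G(\zeta)$ has positive gap for small $t>0$ and zero gap at $t=G(\zeta)$. Stopped at the first positive zero of its gap, it is a path. Its action $S_0$ is finite and independent of $M$.

Let $G^-=\max(-G,0)$. Every path satisfies $h\ge G^-(u)$. So if $S(u)\le S_0$, Hölder's inequality gives

$$\int_0^{u(t)}P(G^-(s))\,ds\le\int_0^tP(h)\dot u\le S_0^{1/N}t^{1-1/N}. \tag{3}$$

The first integrand is positive on $(0,\delta]$. Hence there is $t_0>0$, independent of $u$ and $M$, such that $u(t)<\delta$ for $t\le\min(t_0,T)$. For these $t$ we have $h(t)\ge t$. Since $h(T)=0$, it follows that

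$$T>t_0,\qquad u(t_0)<\delta,\qquad h(t)\ge t\ \text{ on }[0,t_0]. \tag{4}$$

**Lemma 3.** *There is a path of least action.*

*Proof.* Take a minimizing sequence $u_n$ with $S(u_n)\le S_0$. Its end times satisfy $T_n=G(u_n(T_n))\le T^*:=\max_{[0,M]}G$. Extend $u_n$ by its final value, and $h_n,\rho_n$ by zero, to $[0,T^*]$. The $h_n$ are uniformly bounded, and

$$\frac{d}{dt}\Psi(h_n)=P(h_n)-\frac{g(u_n)\rho_n}{N-1}$$

is bounded in $L^N$. Thus the functions $\Psi(h_n)$ are equicontinuous. Along a subsequence,

$$h_n\to h\ \text{ uniformly},\qquad u_n\to u\ \text{ pointwise},\qquad \rho_n\rightharpoonup\rho\ \text{ in }L^N(0,T^*).$$

By (4), $h>0$ on $(0,t_0]$. Since $h(T^*)=0$, the function $h$ has a first positive zero $T$.

Let $[t_1,t_2]\subset(0,T)$. For large $n$, the $h_n$ are bounded away from zero on this interval, and in particular $t_2<T_n$. Hence $h=t-G(u)$ there, and

$$u(t_2)-u(t_1)=\lim_n\int_{t_1}^{t_2}\frac{\rho_n\,dt}{(N-1)P(h_n)}=\int_{t_1}^{t_2}\frac{\rho\,dt}{(N-1)P(h)} .$$

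The bound (3) passes to the limit and gives $u(0+)=0$. Redefine $u(T)=u(T-)$. Then $u$ is continuous and monotone on $[0,T]$ and locally absolutely continuous inside, hence absolutely continuous. So $u|_{[0,T]}$ is a path with radius $\rho$. Weak lower semicontinuity of the norm gives $S(u)\le\liminf S(u_n)$. ∎

From now on $u$ is a path of least action, and $\xi=u(T)>0$.

### Step 2. The minimizer solves the radial equation

**Lemma 4.** *The radius $\rho$ is a decreasing $C^1$ diffeomorphism of $(0,T)$ onto an interval $(r_0,R)$, where $0\le r_0<R\le\infty$. Define*

$$U(\rho(t))=u(t),\qquad w(\rho(t))=P(h(t)).$$

*Extend $(U,w)$ by $(\xi,0)$ on $[0,r_0]$ and, if $R<\infty$, by $(0,0)$ on $[R,\infty)$. Then $U\in C^1([0,\infty))$, $U'=-b(w)$, both $U$ and $w$ vanish at infinity, and*

$$r^{N-1}w(r)=\int_{r_0}^rs^{N-1}g(U(s))\,ds\qquad(r\ge r_0), \tag{5}$$

$$(N-1)\int_0^\infty r^{N-1}w\,|U'|\,dr=S(u)\le S_0 . \tag{6}$$

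*Proof.* Let $\eta\in C_c^\infty(0,T)$. For small $|\varepsilon|$, the formula $u_\varepsilon(t+\varepsilon\eta(t))=u(t)$ defines a path, whose gap at time $t+\varepsilon\eta(t)$ is $h(t)+\varepsilon\eta(t)$. Its action is

$$S(u_\varepsilon)=\int_0^T\rho^N\Big(\frac{P(h+\varepsilon\eta)}{P(h)}\Big)^N(1+\varepsilon\dot\eta)^{1-N}\,dt .$$

Since $h$ is bounded away from zero on the support of $\eta$, we may differentiate at $\varepsilon=0$:

$$\int_0^T\rho^N\Big(N\frac{P'(h)}{P(h)}\,\eta-(N-1)\dot\eta\Big)dt=0 .$$

So $f=\rho^N$ is a distributional solution of the linear equation $(N-1)\dot f=-N\frac{P'(h)}{P(h)}f$, whose coefficient is continuous on $(0,T)$. As $u$ is not constant, $f\not\equiv0$. Therefore $\rho$, after a change on a null set, is positive and $C^1$ on $(0,T)$. Then $u$ is $C^1$ there too, and

$$\dot\rho=-\frac{P'(h)\,\rho}{(N-1)P(h)}=-P'(h)\dot u<0 . \tag{7}$$

On $(r_0,R)$ we obtain $U'=\dot u/\dot\rho=-1/P'(h)=-b(w)$. Using both equalities in (7) and $\dot h=1-g(u)\dot u$,

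$$\frac d{dt}\big(\rho^{N-1}P(h)\big)=-\rho^{N-1}P'(h)+\rho^{N-1}P'(h)\big(1-g(u)\dot u\big)=\rho^{N-1}g(u)\,\dot\rho .$$

That is, $(r^{N-1}w)'=r^{N-1}g(U)$ on $(r_0,R)$.

Since $h(T)=h(0)=0$, the pair $(U,w)$ tends to $(\xi,0)$ as $r\downarrow r_0$ and to $(0,0)$ as $r\uparrow R$. So the extensions are continuous, and $U'=-b(w)$ everywhere. Integration gives (5); for $r>R$ we use $g(0)=0$.

Finally, the first equality in (7) reads $|dt/dr|=(N-1)w|U'|/r$. Changing variables in $S(u)$ gives (6). ∎

If $r_0=0$ or $g(\xi)=0$, then (5) becomes

$$r^{N-1}w(r)=\int_0^rs^{N-1}g(U(s))\,ds\qquad\text{for all }r\ge0, \tag{8}$$

which is the radial equation on the whole space. It remains to exclude a flat core, $r_0>0$, with $g(\xi)\ne0$.

### Step 3. Such a core can occur only at height $M$

**Lemma 5.** *If $r_0>0$ and $g(\xi)\neq0$, then $\xi=M$ and $g(M)>0$.*

*Proof.* Let $\gamma=g(\xi)$. Since $w>0$ on $(r_0,R)$, formula (5) excludes $\gamma<0$. So $\gamma>0$.

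Suppose $\xi<M$. We show that it is cheaper to end the path with a straight segment. Choose an open interval $I$ with $\xi\in I\subset(0,M)$ on which $\gamma/2\le g\le2\gamma$, and put $k=4/\gamma$. For $\tau<T$ let $\varepsilon=h(\tau)$. Take $\tau$ so close to $T$ that $[u(\tau),\xi+k\varepsilon]\subset I$.

On $(\tau,T)$ we have $\rho\ge r_0$, $\rho\ge P(h)\dot u$ and $-\dot h\le2\gamma\dot u$. Hence

$$\int_\tau^T\rho^N\,dt\ge\frac{r_0^{N-1}}{2\gamma}\int_\tau^TP(h)(-\dot h)\,dt=\frac{r_0^{N-1}}{2\gamma}\,\Psi(\varepsilon).$$

Now follow $u$ up to time $\tau$ and continue with constant slope $k$. While this segment stays in $I$, its gap has derivative $1-kg\le-1$. So the gap reaches zero within time $\varepsilon$, before the segment leaves $I$. Stopping there gives a path, whose action after time $\tau$ is at most

$$\big((N-1)k\big)^N\int_0^\varepsilon P(s)^N\,ds\le\big((N-1)k\big)^NP(\varepsilon)^{N-1}\,\Psi(\varepsilon).$$

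As $\tau\uparrow T$ we have $P(\varepsilon)^{N-1}\to0$. This contradicts the minimality of $u$. ∎

### Step 4. Choice of $M$

This is the only step that uses (H2).

**Lemma 6.** *There is $M\ge\zeta$ for which $g(M)\le0$ or $\xi<M$.*

*Proof.* Otherwise $g>0$ on $[\zeta,\infty)$, and $\xi=M$ for every $M\ge\zeta$. Then $G$ is bounded below and $T=G(M)\ge G(\zeta)>0$. In what follows, constants do not depend on $M$.

By (H2), $b(w)$ is comparable to $w^{1/(p-1)}$ for large $w$. So $b(w)^p\le C(1+B(w))$ for all $w\ge0$. Also $B(w)\le w\,b(w)$, and along the minimizer $B(w)=h\le G(M)-\inf G$. Therefore

$$|U'|^p\le C(1+w|U'|)\qquad\text{and}\qquad|U'|^p\le C\,G(M). \tag{9}$$

Let $r_1=\rho(t_0)$. Then $U(r_1)<\delta$ by (4), and $t_0r_1^N\le S_0$ because $\rho$ decreases. So (6) and (9) give $\int_0^{r_1}r^{N-1}|U'|^p\,dr\le C$.

Let $\ell>0$. Use the second bound in (9) where $r\le\ell$, and Hölder's inequality where $r>\ell$:

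$$M-\delta\le\int_0^{r_1}|U'|\,dr\le C\,G(M)^{1/p}\ell+C\Big(\int_\ell^\infty r^{-\frac{N-1}{p-1}}dr\Big)^{1/p'}\le C\,G(M)^{1/p}\ell+C\,\ell^{1-N/p}.$$

Taking $\ell=G(M)^{-1/N}$ yields $M-\delta\le C\,G(M)^{1/p^*}$ for all $M\ge\zeta$. This contradicts (H2). ∎

**Conclusion.** Take $M$ as in Lemma 6. By Lemma 5, $r_0=0$ or $g(\xi)=0$, so (8) holds.

Regard $U$ as a radial function on $\mathbb R^N$. It is $C^1$ because $U'(0)=0$, and $F(x)=-w(|x|)\,x/|x|$. By (8), $w\in C^1(0,\infty)$ and $w'+(N-1)w/r=g(U)$. Moreover, both $w/r$ and $w'$ tend to $g(\xi)/N$ as $r\to0$. Hence $F\in C^1(\mathbb R^N)$ and $-\nabla\cdot F=g(U)$. The remaining assertions of Theorem 1 are in Lemma 4. ∎

## 3. Proof of Corollary 2

**The hypotheses.** Put $A(v)=\phi(v^2)/2$, $a(v)=A'(v)=\phi'(v^2)v$ for $v>0$, and $a(0)=0$. By strict convexity, $a$ is strictly increasing and

$$A(v)/v\le a(v)\le A(2v)/v .$$

So $a(v)$ is comparable to $v^{q-1}$ on $(0,1]$ and to $v^{p-1}$ on $[1,\infty)$. In particular, $a$ is a homeomorphism of $[0,\infty)$.

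By (g2), $g(0)=0$ and $g(s)\le-cs^{\alpha-1}$ on some interval $[0,\delta]$. With (BL), this gives (H1). Integrating (g1) gives the condition on $G$ in (H2). Theorem 1 thus provides a nontrivial, nonnegative, radial solution $U\in C^1(\mathbb R^N)$ of (1).

**The solution lies in $\mathcal W_r$.** Since $\nabla U$ is bounded, $|\nabla U|^q\le C\,a(|\nabla U|)|\nabla U|$, and so $\nabla U\in L^q$.

The integral in (8) is nonnegative for every $r$, while $g(U)\le-cU^{\alpha-1}\le0$ outside a ball. Hence $g(U)$ and $U^{\alpha-1}$ belong to $L^1(\mathbb R^N)$. As $U$ is bounded, $U\in L^\alpha$.

The functions $(U-\varepsilon)^+$ are radial, Lipschitz and compactly supported. As $\varepsilon\downarrow0$, dominated convergence shows that they tend to $U$ in $L^\alpha$ and that their gradients tend to $\nabla U$ in $L^q$. Radial mollification then gives $U\in\mathcal W_r$.

**The weak formulation.** Since $|F|\le C|\nabla U|^{q-1}$, we have $F\in L^{q'}\cap L^\infty\subset L^{q'}\cap L^{p'}$. Also $g(U)\in L^1\cap L^\infty\subset L^{\alpha'}$. So the identity

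$$\int_{\mathbb R^N}\phi'(|\nabla U|^2)\nabla U\cdot\nabla\psi\,dx=\int_{\mathbb R^N}g(U)\psi\,dx$$

extends by density from $\psi\in C_c^\infty(\mathbb R^N)$ to all $\psi\in\mathcal W$. Thus $U$ is a solution in the sense of [2]. ∎

## References

None of these works is used in the proofs.

1. C. O. Alves, R. C. Duarte, M. A. S. Souto, *A Berestycki–Lions type result and applications*, arXiv:1708.02263.
2. A. Azzollini, *On a functional satisfying a weak Palais–Smale condition*, Discrete Contin. Dyn. Syst. 34 (2014); arXiv:1302.2740.
3. A. Azzollini, P. d'Avenia, A. Pomponio, *Quasilinear elliptic equations in $\mathbb R^N$ via variational methods and Orlicz–Sobolev embeddings*, Calc. Var. Partial Differential Equations 49 (2014); arXiv:1207.2303.
4. H. Berestycki, P.-L. Lions, *Nonlinear scalar field equations, I. Existence of a ground state*, Arch. Rational Mech. Anal. 82 (1983), 313–345.
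5. J. Byeon, N. Ikoma, A. Malchiodi, L. Mari, *Compactness via monotonicity in nonsmooth critical point theory, with application to Born–Infeld type equations*, arXiv:2406.14853.
6. J. R. Espinosa, *A fresh look at the calculation of tunneling actions*, JCAP 07 (2018), 036; arXiv:1805.03680.
7. J. R. Espinosa, *Tunneling without bounce*, arXiv:1908.01730.
8. A. Ferrero, F. Gazzola, *On subcriticality assumptions for the existence of ground states of quasilinear elliptic equations*, Adv. Differential Equations 8 (2003), 1081–1106.
9. B. Franchi, E. Lanconelli, J. Serrin, *Existence and uniqueness of nonnegative solutions of quasilinear equations in $\mathbb R^n$*, Adv. Math. 118 (1996), 177–243.
10. J. Hirata, N. Ikoma, K. Tanaka, *Nonlinear scalar field equations in $\mathbb R^N$: mountain pass and symmetric mountain pass approaches*, Topol. Methods Nonlinear Anal. 35 (2010), 253–276.
11. E. Montefusco, P. Pucci, *Existence of radial ground states for quasilinear elliptic equations*, Adv. Differential Equations 6 (2001), 959–986.
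12. A. Pomponio, T. Watanabe, *Some quasilinear elliptic equations involving multiple $p$-Laplacians*, Indiana Univ. Math. J. 67 (2018).
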